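\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Stability conditions on fibred varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Bridgeland stability conditions of large base volume on a smooth projective variety fibred over a base of any dimension $d$. Nothing is assumed about the fibres or about the stability condition along them. In the rational case the heart is obtained from a relative heart by $d$ mixed tilts, and a Bogomolov-Gieseker type inequality holds at each tilt. Every such stability condition is determined by its central charge and its restriction to the fibres, and it deforms to the adiabatic limit with this restriction fixed.
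\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Bayer, Macr\`i and Toda \cite{BMT} proposed to construct Bridgeland stability conditions \cite{Bri1} on threefolds by tilting twice. For a threefold fibred over a curve, Sun \cite{Sun} proposed a relative version. It starts from a heart which is local over the base, tilts it at a mixed slope function, and depends on a conjectural Bogomolov-Gieseker type inequality. Liu \cite{Liu1} carried out such a construction for products with a curve, and considered repeated tilts for products with a base of higher dimension in \cite{Liu2}.

The existence problem has since been solved without tilting by Li \cite{Li2}; see \cite{LLL} for families. Cheng and Feyzbakhsh \cite{CF} identified Li's hearts on threefolds with the double tilts of \cite{BMT}, and an inequality for $\ch_3$ is proved in \cite{LLPZ}. These results do not say how a stability condition on the total space of a fibration is assembled from stability conditions on the fibres. We answer this question when the base has large volume.

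Throughout, $f:X\to S$ is a surjective morphism of complex projective varieties, $X$ is smooth and $d=\dim S\geq1$. We do not assume that $f$ is flat. Let $F$ be the pullback of an ample and globally generated divisor on $S$, and write $E(m)=E\otimes\cO_X(mF)$. For a numerical stability condition $\sigma=(Z,\cP)$ on $\D^b(X)$ we put
$$\delta(\sigma)=\sup_{E\neq0}\ \max_{\pm}\ |\phi^{\pm}(E(1))-\phi^{\pm}(E)|.$$
Large base volume means that $\delta(\sigma)$ is small. This is a quantitative form of the restriction property of \cite{Li1,Li2}. It is preserved by $S$-linear equivalences, and it does not require skyscraper sheaves to be stable. Every $f$ admits rational stability conditions with arbitrarily small $\delta$ (Proposition \ref{exist}).

\begin{theorem}\label{main}
There are constants $a_0,c>0$, depending only on $d$, with the following property. Let $\sigma=(Z,\cP)$ be a stability condition on $\D^b(X)$ with rational central charge and $\delta(\sigma)\leq1/a$, where $a\geq a_0$. Put
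$$\ell_k(E)=\Im Z\big((aF)^{d-k}\ch(E)\big)\quad(0\leq k\leq d),\qquad \ell_{d+1}=-\Re Z.$$
Then there are noetherian hearts $\cA_0,\dots,\cA_d$ of bounded t-structures on $\D^b(X)$ with
$$\cA_0=\{E: E(m)\in\cP(0,1]\text{ for }m\gg0\},\qquad \cA_d=\cP(0,1],$$
such that the following hold for $0\leq k<d$.
\begin{enumerate}
\item The pair $(-\ell_{k+1}+i\ell_k,\cA_k)$ is a very weak stability condition, with slope $\nu_k=\ell_{k+1}/\ell_k$.
\item $\cA_{k+1}=\langle\cT_k,\cF_k[1]\rangle$, where $\cT_k$ and $\cF_k$ are generated by the $\nu_k$-semistable objects of slope $>0$ and $\leq0$, respectively.
\item Every $\nu_k$-semistable $E\in\cA_k$ satisfies $c|\ell_j(E)|\leq\ell_k(E)+|\ell_{k+1}(E)|$ for $j\leq k$. If $\nu_k(E)=0$, then
\begin{equation}\label{BG}
\ell_{k+2}(E)\leq-c\,\ell_k(E).
\end{equation}
\end{enumerate}
\end{theorem}

For a threefold over a curve and the central charge of \cite{Sun}, the function $\nu_0$ is Sun's mixed tilt-slope up to a positive factor, and (\ref{BG}) has the form of the inequality conjectured there. Thus mixed tilting extends to all dimensions, and at large base volume it accounts for every rational stability condition.

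Let $\D_v\subset\D^b(X)$ consist of the complexes supported on finitely many fibres. If $\delta(\sigma)<1$, then $\sigma$ restricts to $\D_v$ (Lemma \ref{restrict}).

\begin{theorem}\label{rigid}
There is $a_1>0$, depending only on $d$, such that a stability condition $\sigma$ with $\delta(\sigma)\leq1/a_1$ is determined, among all such, by its central charge and its restriction to $\D_v$.
\end{theorem}

\begin{theorem}\label{flow}
There are $a_2,C>0$, depending only on $d$, such that every $\sigma=(Z,\cP)$ with $\delta(\sigma)\leq1/a$, $a\geq a_2$, is the starting point of a continuous path $(\sigma_t)_{t\geq0}$ with central charges
$$Z_t(E)=Z\big(e^{-itF}\ch(E)\big).$$
Moreover $\delta(\sigma_t)\leq C/(a+t)$, and the restriction of $\sigma_t$ to $\D_v$ is independent of $t$.
\end{theorem}

Theorem \ref{rigid} is modelled on the uniqueness theorem of \cite{LMPSZ} for products of curves of positive genus. We do not prove that every relative stability condition in the sense of \cite{BLMNPS} extends to $X$. Our theorems describe the extensions, and show that the inequalities (\ref{BG}) are necessary for them to exist.

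Here is a sketch of the proof of Theorem \ref{main}. We run the construction backwards. A Koszul complex shows that twisting by $F$ does not lower phases. A wall-crossing induction, in the spirit of \cite{BMS}, makes this uniformly strict. It follows that $-\ell_d+i\ell_{d-1}$ is the central charge of a stability condition on a quotient of $\D^b(X)$; stability on quotient categories goes back to \cite{MP}. The main point is that the new condition again has small $\delta$, so the step can be repeated. We lift the resulting hearts to $\D^b(X)$ with the help of the constant families of t-structures of \cite{AP,Pol}.

\subsection*{Organization of the paper}
Section \ref{S2} contains the standard facts we need and the consequences of the Koszul complex. Section \ref{S3} constructs the relative heart. Section \ref{S4} undoes one tilt. Theorems \ref{main} and \ref{rigid} are proved in Section \ref{S5}, and Theorem \ref{flow} in Section \ref{S6}.

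\subsection*{Notation}
We choose $d+1$ generating sections on $S$. They give sections $x_0,\dots,x_d$ of $\cO_X(F)$ and a morphism $X\to\mathbb{P}^d$ which factors through a finite morphism $S\to\mathbb{P}^d$. The letter $\cD$ denotes $\D^b(X)$ or its quotient by a twist-invariant thick subcategory. All hearts are hearts of bounded t-structures, and $\cH^i_{\cA}$ denotes cohomology with respect to $\cA$. The letter $C$ denotes positive constants which depend only on $d$ and may change from line to line.

\section{Stability conditions and twists}\label{S2}
\subsection{Standard facts}
A stability condition on $\cD$ is required to have the support property with respect to a finite rank lattice quotient of $\K(\cD)$ on which the twist acts. For $\D^b(X)$ this is the numerical Grothendieck group. In particular, every object has a finite filtration by stable factors, and the masses of non-zero objects are bounded away from zero. We call $(Z,\cP)$ \emph{rational} if $Z$ takes values in $\mathbb{Q}+i\mathbb{Q}$.

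A \emph{very weak stability condition} $(Z,\cA)$ may have $Z(E)=0$ for non-zero $E\in\cA$. Its slope is $\nu=-\Re Z/\Im Z$, with value $+\infty$ if $\Im Z=0$. An object $E$ is semistable if $\nu(K)\leq\nu(E/K)$ for all $0\neq K\subsetneq E$, and Harder-Narasimhan filtrations are required to exist.

We use the following facts.
\begin{enumerate}
\item[(F1)] The distance $\sup_E|\phi^\pm_{\cP}(E)-\phi^\pm_{\mathcal{Q}}(E)|$ between two slicings is the least $\varepsilon$ with $\mathcal{Q}(\phi)\subset\cP[\phi-\varepsilon,\phi+\varepsilon]$ for all $\phi$. Two slicings with the same central charge and distance $<1$ are equal \cite[Lemmas 6.1 and 6.4]{Bri1}.
\item[(F2)] If $0<\eta\leq1/10$ and $|W-Z|\leq\eta|Z|$ on $\sigma$-semistable objects, there is a stability condition $\sigma_W=(W,\cP_W)$ at distance $\leq\eta$ from $\sigma$. The phases $\phi^\pm$ and the mass are continuous in $W$, and stability of an object is an open condition. See \cite[Theorem 7.1 and Proposition 8.1]{Bri1}, \cite[Lemma 4.5]{Bri2} and \cite[Proposition 3.3]{BM}.
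\item[(F3)] The heart $\cP(0,1]$ of a rational stability condition is noetherian \cite[Proposition 5.0.1]{AP}. A stability function with discrete image on a noetherian heart has the Harder-Narasimhan property \cite[Proposition 4.10]{MS}.
\item[(F4)] If $\cN$ is a Serre subcategory of a heart $\cA$, and $\langle\cN\rangle$ is the thick subcategory it generates, then $\cA/\cN$ is a heart in $\cD/\langle\cN\rangle$ \cite[Proposition 2.20]{AGH}.
\item[(F5)] If a heart $\cA'$ lies in the extension closure of $\cA$ and $\cA[1]$, it is the tilt of $\cA$ at the torsion pair $(\cA\cap\cA',\cA\cap\cA'[-1])$ \cite[Lemma 1.1.2]{Pol}.
\end{enumerate}

\begin{lemma}\label{improve}
Let $0<\eta\leq1/10$. If $\delta(\sigma)<1-\eta$ and $|Z(E(-1))-Z(E)|\leq\eta|Z(E)|$ for all semistable $E$, then $\delta(\sigma)\leq\eta$.
\end{lemma}
\begin{proof}
Put $W(E)=Z(E(-1))$. The twist of $\sigma$ and the deformation $\sigma_W$ have the same central charge and distance $<1$. They are equal by (F1).
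\end{proof}

\subsection{The Koszul complex}
For $m\geq1$ let $K_m$ be the kernel of $(x_0^m,\dots,x_d^m):\cO_X^{d+1}\to\cO_X(m)$. Every $E\in\cD$ gives an exact triangle
\begin{equation}\label{kos1}
E\otimes K_m\to E^{d+1}\to E(m).
\end{equation}
The Koszul complex shows that
\begin{equation}\label{kos2}
E\otimes K_m\text{ lies in the extension closure of the }E(-jm)[j-1],\ 1\leq j\leq d.
\end{equation}
It also shows that $m\mapsto\lambda(E(m))$ is a polynomial of degree $\leq d$ for every homomorphism $\lambda:\K(\cD)\to\mathbb{C}$. We write $\lambda'(E)$ and $\lambda^{(j)}(E)$ for its derivatives at $0$. On $\D^b(X)$ one has $Z^{(j)}(E)=Z(F^j\ch(E))$.

We call a stable object $E$ \emph{vertical} if some $x_i:E\to E(1)$ is an isomorphism. The next lemma is a strict form of the Bayer property of \cite{Li1,Li2}.

\begin{lemma}\label{bayer}
Assume $\delta(\sigma)<1$. A stable object $E$ of phase $\phi$ is either vertical or satisfies $\phi^+(E(-1))<\phi<\phi^-(E(1))$.
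\end{lemma}
\begin{proof}
By (\ref{kos2}), all phases of $E\otimes K_1[1]$ are $>\phi$. So (\ref{kos1}) gives $\phi^-(E(1))\geq\phi$. If equality holds, there is a non-zero map from $E(1)$ to a stable object $G$ of phase $\phi$. It cannot factor through $E\otimes K_1[1]$. Hence its composition with some $x_i$ is non-zero, and so is an isomorphism $E\to G$. Thus $x_i$ is split injective. The endomorphisms of $E(1)$ form a division ring, so $x_i$ is an isomorphism. The dual Koszul complex treats $E(-1)$ in the same way.
\end{proof}

Applying the lemma to stable factors gives the following.

\begin{corollary}\label{bayer2}
Assume $\delta(\sigma)<1$.
\begin{enumerate}
\item For $E\neq0$ we have $\phi^\pm(E(1))\geq\phi^\pm(E)$. The inequality for $\phi^-$ is strict if no vertical stable object has phase $\phi^-(E)$.
\item For $E\in\cP(1)$ we have $\Im Z(E(1))\leq0$. Equality holds if and only if all stable factors of $E$ are vertical, and then $E(m)\in\cP(1)$ for all $m\in\mathbb{Z}$.
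\end{enumerate}
\end{corollary}

\begin{lemma}\label{harnack}
Let $b\geq d$ be an integer with $\delta(\sigma)\leq1/(4b)$. Then $b^j|Z^{(j)}(E)|\leq C|Z(E)|$ for all $j$ and all semistable $E$.
\end{lemma}
\begin{proof}
Let $E\in\cP(\phi)$ and $1\leq m\leq b$. Then $E(m)\in\cP[\phi,\phi+\frac14]$. By (\ref{kos1}) and (\ref{kos2}), $E\otimes K_m\in\cP[\phi-\frac14,\phi]$. The central charges of these two objects add up to $(d+1)Z(E)$. Therefore
$$|Z(E(m))|\leq\sqrt2\,(d+1)|Z(E)|.$$
Now apply Lagrange interpolation at $m=j\lfloor b/d\rfloor$, $0\leq j\leq d$.
\end{proof}

\begin{lemma}\label{restrict}
Let $\cD=\D^b(X)$ and $\delta(\sigma)<1$. The stable factors of an object of $\D_v$ lie in $\D_v$.
\end{lemma}
\begin{proof}
The support of a vertical stable object has closed image in $\mathbb{P}^d$ and misses a hyperplane. So such an object lies in $\D_v$. Let $0\neq G\in\D_v$, and let $G\to E$ be the map to its last stable factor. A general linear form gives $G\cong G(-1)$, so $\Hom(G,E(-1))\neq0$. Hence $\phi^+(E(-1))\geq\phi^-(G)=\phi(E)$, and $E$ is vertical by Lemma \ref{bayer}. We conclude by induction on the number of stable factors.
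\end{proof}

\section{The relative heart}\label{S3}
In this section $\sigma=(Z,\cP)$ is a rational stability condition on $\D^b(X)$ with $\delta(\sigma)<1$, and $\cA=\cP(0,1]$.

\begin{proposition}\label{local}
The category $\cB=\{E:E(m)\in\cA\text{ for }m\gg0\}$ is a twist-invariant noetherian heart, and $\cA\subset\D^{\leq0}_{\cB}$. It is determined by $\cA\cap\D_v$.
\end{proposition}
\begin{proof}
The heart $\cA$ is noetherian by (F3). Let $p:X\times\mathbb{P}^d\to X$ be the projection. By \cite[Theorem 2.6.1 and Proposition 2.1.3]{AP}, the conditions
$$p_*\big(G\otimes\cO_{\mathbb{P}^d}(m)\big)\in\D^{[i,j]}_{\cA}\quad\text{for }m\gg0$$
define a bounded t-structure on $\D^b(X\times\mathbb{P}^d)$. Its heart is noetherian, and tensoring with a vector bundle from $\mathbb{P}^d$ is t-exact.

Let $\gamma:X\to X\times\mathbb{P}^d$ be the graph. Beilinson's resolution of $\gamma_*\cO_X$ has the term $\cO_X(-j)\boxtimes\Omega^j(j)$ in degree $-j$. The functor $E\mapsto E(-j)[j]$ preserves $\cP(>0)$, so tensoring with $\gamma_*\cO_X$ is right t-exact. Under this hypothesis, \cite[Theorem 2.1.7]{Pol} gives a t-structure on $\D^b(X)$ for which $\gamma_*$ is t-exact. Its heart is $\cB$, because $p_*(\gamma_*E\otimes\cO_{\mathbb{P}^d}(m))=E(m)$. It is bounded with noetherian heart because $\gamma_*$ is conservative. Corollary \ref{bayer2}(1) gives $\cA\subset\D^{\leq0}_{\cB}$.

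By (\ref{kos1}) and (\ref{kos2}), the map $G(-1)^{d+1}\to G$ is surjective for every $G\in\cB$. If $G$ is simple, some $x_i$ is therefore an isomorphism, and $G\in\D_v$. Every non-zero object of $\cB$ has a simple quotient. It follows that
$$\D^{\leq0}_{\cB}=\{E:\Hom(E,G[j])=0\text{ for all }j<0,\ G\in\cB\cap\D_v\}.$$
Finally $\cB\cap\D_v=\cA\cap\D_v$, since $G(1)\cong G$ for $G\in\D_v$.
\end{proof}

For $G\in\cB$ the polynomial $p_G(m)=\Im Z(G(m))$ is non-negative for $m\gg0$. Put $\deg0=-1$ and
$$\cC_k=\{G\in\cB:\deg p_G<d-k\}\quad(0\leq k\leq d),\qquad\cC_{d+1}=0.$$
These form a decreasing chain of twist-invariant Serre subcategories of $\cB$. In the notation of Theorem \ref{main}, $\cC_k$ is defined by $\ell_0=\dots=\ell_k=0$ for $k\leq d$.

\begin{lemma}\label{cut}
Let $1\leq k\leq d$. Every $G\in\cB$ outside $\cC_k$ has a quotient in $\cC_{k-1}$ which is not in $\cC_k$.
\end{lemma}
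\begin{proof}
It suffices to show that if $\deg p_G=e\geq1$, then $G$ has a quotient of degree exactly $e-1$. As $\cB$ is noetherian, we may assume that all proper quotients of $G$ have degree $<e$. Some $x_i:G(-1)\to G$ is non-zero. Its cokernel $Q$ is a proper quotient, and $p_Q(m)\geq p_G(m)-p_G(m-1)$ for $m\gg0$.
\end{proof}

\section{Mixed tilt-stability}\label{S4}
In this section $\sigma=(Z,\cP)$ is a stability condition on $\cD$, and $b$ is an integer, large in terms of $d$, such that $\delta(\sigma)\leq1/(4b)$. Put $\cA=\cP(0,1]$ and
$$u_j=b^j\,\Im Z^{(j)},\qquad u=(u_0,\dots,u_d):\K(\cD)\to\mathbb{R}^{d+1}.$$
Then $u(E(m))=e^{mN/b}u(E)$, where $N(u_0,\dots,u_d)=(u_1,\dots,u_d,0)$. We use the Euclidean norm. The constants $r,r_1,c_0,c_1,s_0$ below are positive and depend only on $d$.

For $\rho,\lambda\in\mathbb{R}^{d+1}$ consider the central charge
\begin{equation}\label{W}
W=Z+\sum_j\rho_jb^j\,\Re Z^{(j)}+i\,\lambda\cdot u.
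\end{equation}
By Lemma \ref{harnack} and (F2), there is $r\leq1/2$ such that for $|\rho|,|\lambda|\leq r$ the deformation $\sigma_W$ exists at distance $\leq1/10$ from $\sigma$. In particular $\delta(\sigma_W)<1$.

\begin{proposition}\label{strict}
There are $r_1\leq r$ and $c_1$ such that, for $|\rho|\leq r$ and $|\lambda|\leq r_1$, every $E\in\cP_W(1)$ satisfies
\begin{equation}\label{cone}
u_1(E)\leq-c_1|u(E)|.
\end{equation}
\end{proposition}
\begin{proof}
Put $N_b=b(e^{N/b}-1)$ and $e_0=(1,0,\dots,0)$. Define
$$h_\lambda(E)=b\,\Im W(E(1))-b\,\Im W(E)=(e_0+\lambda)\cdot N_bu(E).$$
Let $E\in\cP_W(1)$. Corollary \ref{bayer2}(2) gives $h_\lambda(E)\leq0$. The equation $\Im W(E)=0$ gives $|u_0(E)|\leq|u(E)|/2$.

If $v\neq0$ and $|v_0|\leq|v|/2$, then $Nv\neq0$. As $N$ is nilpotent, $v$ and $Nv$ are linearly independent. By compactness there is $c_0$ such that, for all such $v$ and all large $b$, the distance from $N_bv$ to $\mathbb{R}v$ is at least $c_0|v|$. We claim that
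\begin{equation}\label{hopf}
h_\lambda(E)\leq-c_0(r-|\lambda|)\,|u(E)|\qquad\text{for }|\lambda|\leq r,\ E\in\cP_W(1).
\end{equation}

Fix $\rho$. The function $M=-\Re W$ is then independent of $\lambda$. The $\sigma$-phases of an object of $\cP_W(1)$ are within $1/10$ of $1$. So there is $m_0>0$, independent of $\lambda$, with $M\geq m_0$ on all non-zero such objects. Suppose that (\ref{hopf}) fails. Choose a counterexample $(\lambda,E)$ for which $M(E)$ exceeds the infimum over all counterexamples by less than $m_0$. Note that $u(E)\neq0$.

Choose a unit vector $\mu$ with $\mu\cdot u(E)=0$ and $\mu\cdot N_bu(E)\geq c_0|u(E)|$. For $0\leq t\leq r-|\lambda|$ put $\lambda_t=\lambda+t\mu$, and let $W_t$ be the corresponding charge. Then $W_t(E)$ is constant, and
\begin{equation}\label{path}
h_{\lambda_t}(E)>-c_0(r-|\lambda|-t)\,|u(E)|\geq-c_0(r-|\lambda_t|)\,|u(E)|.
\end{equation}
The set $I$ of those $t$ with $E\in\cP_{W_t}(1)$ is closed and contains $0$. For $t\in I$ the object $E$ is stable. Otherwise each of its stable factors has $M\leq M(E)-m_0$ and so satisfies (\ref{hopf}) at $\lambda_t$. Adding these inequalities would contradict (\ref{path}). Thus $I$ is open, and it contains $t=r-|\lambda|$. At this point (\ref{path}) gives $h_{\lambda_t}(E)>0$, which is impossible. This proves (\ref{hopf}).

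Since $|h_\lambda-u_1|\leq C(|\lambda|+1/b)|u|$, the proposition follows.
\end{proof}

Rotating $\sigma$ does not change $\delta(\sigma)$. Taking $W=Z$ after a rotation, we obtain:

\begin{corollary}\label{positive}
There is $\varepsilon_*\in(0,1/4]$, depending only on $d$, such that $\delta(\sigma)\leq\varepsilon_*$ implies $\Im\big(Z'(E)/Z(E)\big)\geq0$ for all semistable $E$.
\end{corollary}

\begin{lemma}\label{order}
Let $W_0,W_1$ be of the form (\ref{W}) with $|\rho|\leq r$ and $|\lambda|\leq r_1$. Assume that $\Im(W_1-W_0)\geq0$ on all classes satisfying (\ref{cone}). Then $\cP_{W_1}(>0)\subset\cP_{W_0}(>0)$.
\end{lemma}
\begin{proof}
Let $W_t$ be the segment from $W_0$ to $W_1$, and let $E\in\cP_{W_0}(\leq1)$. The set of $t$ with $E\in\cP_{W_t}(\leq1)$ is closed. Let $t<1$ belong to it. The stable factors of $E$ at $t$ remain stable for $t'$ slightly larger than $t$. Those of phase $<1$ keep phase $<1$. Those of phase $1$ satisfy (\ref{cone}), so they have $\Im W_{t'}\geq0$ and phase $\leq1$. Hence the set is $[0,1]$. We have shown $\cP_{W_0}(\leq1)\subset\cP_{W_1}(\leq1)$. Now take left orthogonals and shift.
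\end{proof}

We can now undo one tilt.

\begin{theorem}\label{untilt}
Assume that $\sigma$ is rational, and let $\cN=\{E\in\cA:u_0(E)=u_1(E)=0\}$. Then $\cN$ is a twist-invariant Serre subcategory of $\cA$ on which $u$ vanishes. There is a rational stability condition $\sigma^\flat=(Z^\flat,\cP^\flat)$ on $\cD/\langle\cN\rangle$ with
$$Z^\flat=-u_0+iu_1,\qquad\cP^\flat(\tfrac12,\tfrac32]=\cA/\cN,\qquad\delta(\sigma^\flat)\leq C/b.$$
\end{theorem}
\begin{proof}
By (\ref{cone}) and Corollary \ref{bayer2}(2), $\cN$ consists of the objects of $\cP(1)$ whose stable factors are vertical. This gives the first assertion. By (\ref{cone}), $u_1+iu_0$ is a stability function on the noetherian heart $\cA/\cN$. It has the Harder-Narasimhan property by (F3). Multiplying it by $i$, we obtain $Z^\flat$ and $\cP^\flat$. It remains to prove the support property and to bound $\delta(\sigma^\flat)$. Let $\pi$ be the quotient functor.

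\medskip
\textbf{Step 1.} We compare the twists of some deformations of $\sigma$.
\medskip

For $s\in\mathbb{R}$ and $m\in\mathbb{Z}$ put $x=m/b$ and $W_{s,m}(E)=(Z-isu_1)(E(-m))$. Choose $s_0\leq1$ so small that these charges lie in the range of Proposition \ref{strict} for $|s|\leq3s_0$ and $|x|\leq s_0$. Write $\cP_s$ for the slicing of $W_{s,0}$. By (F1), the slicing of $W_{s,m}$ is the $m$-th twist of $\cP_s$. We have
$$\big|\Im W_{s,m}-u_0+(s+x)u_1\big|\leq Cs_0|x|\,|u|.$$
Shrink $s_0$ so that $Cs_0\leq c_1$. Lemma \ref{order} then gives
\begin{equation}\label{sand}
\cP_{s+2|x|}(>0)\subset\cP_s(>0)(m)\subset\cP_{s-2|x|}(>0)\qquad(|s|,|x|\leq s_0).
\end{equation}

\medskip
\textbf{Step 2.} Put $\theta_s=\frac12+\frac1\pi\arctan s$. For $|s|\leq3s_0$, the functor $\pi$ maps $\cA^s=\cP_s(0,1]$ into $\cP^\flat(\theta_s,\theta_s+1]$.
\medskip

The function $w=u_0-su_1$ is positive exactly on the rays of $Z^\flat$ with phase in $(\theta_s,\theta_s+1)$, and it is non-negative on $\cA^s$.

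Let $s>0$. By Lemma \ref{order} and (F5), $\cA^s$ is the tilt of $\cA$ at $\cT=\cA\cap\cA^s$ and $\cF=\cA\cap\cA^s[-1]$. We have $w\leq0$ on $\cF$, which is closed under subobjects. So $\pi\cF\subset\cP^\flat(\frac12,\theta_s]$. We have $w\geq0$ on $\cT$. If $E\in\cT$ has $w(E)=0$, then $E\in\cP_s(1)$ and $su_1(E)=u_0(E)\geq0$. Thus (\ref{cone}) forces $E\in\cN$. As $\cT$ is closed under quotients, $\pi\cT\subset\cP^\flat(\theta_s,\frac32]$.

Let $s<0$. Now $\cA^s[1]$ is the tilt of $\cA$ at $\cT=\cA\cap\cA^s[1]$ and $\cF=\cA\cap\cA^s$. We have $w\geq0$ on $\cF$. We have $w<0$ on non-zero objects of $\cT$, because $\cA\cap\cP_s(2)=0$. Hence $\pi\cF\subset\cP^\flat(\frac12,\theta_s+1]$ and $\pi\cT\subset\cP^\flat(\theta_s+1,\frac32]$. This proves Step 2.

Since $\pi$ is essentially surjective, the image of $\cA^s$ is all of $\cP^\flat(\theta_s,\theta_s+1]$, and (\ref{sand}) becomes
\begin{equation}\label{sand2}
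\cP^\flat(>\theta_{s+2|x|})\subset\cP^\flat(>\theta_s)(m)\subset\cP^\flat(>\theta_{s-2|x|}).
\end{equation}
The right orthogonals satisfy the reverse inclusions.

\medskip
\textbf{Step 3.} Every $E\in\cP^\flat(\theta)$ satisfies $|u(E)|\leq C|Z^\flat(E)|$.
\medskip

Suppose first that $\theta=\theta_s+1$ with $|s|\leq s_0$. Then $E$ comes from an object of $\cA^s$ with $w=0$, that is, from $\cP_s(1)$. So the estimate follows from (\ref{cone}).

Up to shift, the remaining case is $\theta_{s_0}<\theta<\theta_{-s_0}+1$. By (\ref{sand2}), $E(m)\in\cA/\cN$ for $|m|\leq s_0b/2$. For $1\leq m\leq s_0b/(2d)$, it follows from (\ref{kos1}) and (\ref{kos2}) that $E\otimes K_m\in\cA/\cN$. Therefore
$$0\leq u_0(E(m))\leq(d+1)u_0(E).$$
Interpolation gives $|u(E)|\leq Cu_0(E)$. This proves the support property with respect to the lattice $u(\K(\cD))$.

\medskip
\textbf{Step 4.} We have $\delta(\sigma^\flat)\leq C/b$.
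\medskip

Apply (\ref{sand2}) with $m=1$ and $s\in\{0,s_0\}$. If an object has its phases in one of the intervals $(\theta_0,\theta_{s_0}]$ and $(\theta_{s_0},\theta_0+1]$, then its twist has its phases within $1/b$ of that interval. So
$$\delta(\sigma^\flat)\leq1-(\theta_{s_0}-\theta_0)+1/b.$$
By Step 3, $|Z^\flat(E(-1))-Z^\flat(E)|\leq(C/b)|Z^\flat(E)|$ for semistable $E$. Lemma \ref{improve} completes the proof.
\end{proof}

\section{Construction of the hearts}\label{S5}
We will use the following observation three times.

\begin{lemma}\label{two}
Let $\cA$ and $\cA'$ be hearts and $E\in\cA$. If $\cH^i_{\cA'}(E)\in\cA$ for all $i\neq0$, then $E\in\cA'$.
\end{lemma}
\begin{proof}
A lowest non-zero cohomology object in negative degree, or a highest one in positive degree, would give a non-zero morphism of negative degree between objects of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
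Let $\cB$ and $\cC_k$ be as in Section \ref{S3}. By descending induction on $k$ we construct noetherian hearts $\cA_k$ with the following properties.
\begin{enumerate}
\item[(a)] $\cC_k\subset\cA_k\subset\D^{\leq0}_{\cB}$, and every $G\in\cB$ has $G(m)\in\cA_k$ for $m\gg0$.
\item[(b)] $\cC_{k+1}$ is a Serre subcategory of $\cA_k$, and $\cA_k/\cC_{k+1}=\cP_k(0,1]$ for a rational stability condition $\sigma_k=(Z_k,\cP_k)$ on $\D^b(X)/\langle\cC_{k+1}\rangle$.
\item[(c)] $\delta(\sigma_k)\leq C/a$ and $Z_k=-\alpha_k\ell_{k+1}+i\beta_k\ell_k$, where $C^{-1}\leq\alpha_k,\beta_k\leq C$.
\end{enumerate}
There are only $d$ steps, so one choice of $a_0$ meets all the largeness conditions on $a$.

For $k=d$ take $\sigma_d=\sigma$. If $G\in\cC_d$, then $G(m)\in\cP(1)$ for $m\gg0$, and Corollary \ref{bayer2}(2) gives $G\in\cP(1)$. The rest of (a) is Proposition \ref{local}.

Now let $k\geq1$, and assume that $\cA_k$ has been constructed. Apply Theorem \ref{untilt} to $\sigma_k$ with $b=\lfloor a/(4C)\rfloor$, and put $\sigma_{k-1}=\sigma_k^\flat$. Since $\ell_{k-1}=a\ell_k'$, property (c) holds for $k-1$.

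\medskip
\textbf{Step 1.} We have $\cC_k=\{E\in\cA_k:\ell_k(E)=\ell_{k-1}(E)=0\}$.
\medskip

One inclusion is in (a). Let $E$ belong to the right hand side. Its image modulo $\cC_{k+1}$ lies in the twist-invariant category $\cN$ of Theorem \ref{untilt}. So $\ell_j(E)=0$ for all $j\leq k$. By (a), for $m\gg0$ and $i\neq0$ we have
$$\cH^i_{\cB}(E)(m)=\cH^i_{\cA_k}(E(m))\in\cC_{k+1}.$$
Lemma \ref{two} gives $E\in\cB$, and hence $E\in\cC_k$.

Thus $\cC_k$ is a Serre subcategory of $\cA_k$, the condition $\sigma_{k-1}$ lives on $\D^b(X)/\langle\cC_k\rangle$, and $\cA_k/\cC_k=\cP_{k-1}(\frac12,\frac32]$. We denote the quotient functor by $\pi$.

\medskip
\textbf{Step 2.} We have $\cC_{k-1}\subset\cA_k$ and $\pi\cC_{k-1}\subset\cP_{k-1}(1)$.
\medskip

Let $G\in\cC_{k-1}$ lie outside $\cC_k$. For all $m$ we have $\ell_{k-1}(G(m))=0$ and $\ell_k(G(m))=\ell_k(G)>0$. For $m\gg0$ we have $G(m)\in\cA_k$.

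Suppose that $\pi G(m)$ is unstable for all large $m$. Its last Harder-Narasimhan factor $Q_m$ then has phase in $(\frac12,1)$. No vertical stable object has such a phase, since $\ell_{k-1}$ vanishes on vertical objects. By Corollary \ref{bayer2}(1), the positive numbers $\ell_{k-1}(Q_m)/\ell_k(Q_m)$ decrease strictly with $m$. This is impossible, because both functions have discrete image and $0<\ell_k(Q_m)\leq\ell_k(G)$.

So $\pi G(m)\in\cP_{k-1}(1)$ for some $m$, and Corollary \ref{bayer2}(2) gives $\pi G\in\cP_{k-1}(1)$. Therefore $\cH^i_{\cA_k}(G)\in\cC_k\subset\cB$ for $i\neq0$. By Lemma \ref{two}, $G\in\cA_k$.

\medskip
\textbf{Step 3.} If $E\in\cA_k$ and $\pi E\in\cP_{k-1}(1,\frac32]$, then $\cH^0_{\cB}(E)\in\cC_k$, and $E\to\cH^0_{\cB}(E)$ is surjective in $\cA_k$.
\medskip

Suppose that $\cH^0_{\cB}(E)\notin\cC_k$. By Lemma \ref{cut} it has a quotient $G\in\cC_{k-1}$ outside $\cC_k$. By Step 2, $E\to G$ is a morphism in $\cA_k$, and it is killed by $\pi$ for reasons of phase. So it factors through an object of $\cC_k$. Applying $\cH^0_{\cB}$, we see that $G$ is a quotient of that object, a contradiction.

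The cokernel of $E\to\cH^0_{\cB}(E)$ in $\cA_k$ lies in $\cC_k\subset\cB$. A map from $\cH^0_{\cB}(E)$ to an object of $\cB$ is zero if its composition with $E\to\cH^0_{\cB}(E)$ is zero. Hence the cokernel vanishes.

\medskip
\textbf{Step 4.} We construct $\cA_{k-1}$.
\medskip

Let $\cU\subset\cA_k$ consist of the objects all of whose non-zero quotients have $\ell_{k-1}<0$. It is closed under quotients and extensions. As $\cA_k$ is noetherian, it is the torsion class of a torsion pair $(\cU,\cT)$. We have $\pi\cU\subset\cP_{k-1}(1,\frac32]$. Objects of $\cU$ have no non-zero quotient in $\cC_k$, so Step 3 gives $\cU\subset\D^{\leq-1}_{\cB}$. In particular $\cB\cap\cA_k\subset\cT$.

Next, $\pi\cT\subset\cP_{k-1}(\frac12,1]$. Indeed, let $T\in\cT$, and let $E\subset T$ lift the part of $\pi T$ with phases $>1$. By Step 3, the kernel $E'$ of $E\to\cH^0_{\cB}(E)$ lies in $\D^{\leq-1}_{\cB}$ and satisfies $\pi E'=\pi E$. It has no non-zero map to an object of $\cC_k$, so it belongs to $\cU$. Being a subobject of $T$, it is zero.

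Put $\cF=\cU[-1]$ and $\cA_{k-1}=\langle\cT,\cF\rangle$. This is a heart with torsion pair $(\cT,\cF)$, and $\cA_k=\langle\cT,\cF[1]\rangle$. Property (a) for $k-1$ follows from $\cF\subset\D^{\leq0}_{\cB}$, from $\cB\cap\cA_k\subset\cT$ and from Step 2. The functor $\pi$ maps $\cA_{k-1}$ into $\cP_{k-1}(0,1]$. Its kernel on $\cA_{k-1}$ is $\cC_k$, because $\cC_k\subset\cA_{k-1}$ is a heart in $\langle\cC_k\rangle$. Together with (F4), this gives (b).

The quotient $\cA_{k-1}/\cC_k$ is noetherian by (F3). To see that $\cA_{k-1}$ is noetherian, it is therefore enough to consider an increasing chain of subobjects $K_i\subset E$ with $K_i\in\cC_k$. They lie in the torsion part $T\in\cT$ of $E$. The kernel of $K_i\to T$ in $\cA_k$ belongs to $\cC_k\subset\cA_{k-1}$, so it is zero. Thus the $K_i$ are subobjects of $T$ in the noetherian category $\cA_k$, and the chain terminates. This completes the induction.

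\medskip
\textbf{Step 5.} We have $\cA_0=\cB$.
\medskip

Let $\cA=\cP_0(0,1]$. By Corollary \ref{bayer2}(1) and (F5), $\cA(-1)[1]$ is a tilt of $\cA$. Let $Q$ lie in the torsion class $\cA\cap\cA(-1)[1]$. Since $\ell_0$ is twist-invariant, $\ell_0(Q)$ is both $\geq0$ and $\leq0$. So $Q\in\cP_0(1)$, and Corollary \ref{bayer2}(2) gives $Q(1)\in\cA\cap\cA[1]=0$. Hence $\cA(-1)=\cA$.

By (a), every $G\in\cB$ now has its image in $\cA$. So $\cH^i_{\cA_0}(G)\in\cC_1$ for $i\neq0$, and $G\in\cA_0$ by Lemma \ref{two}. An inclusion of hearts is an equality.

\medskip
\textbf{Step 6.} Assertions (1)--(3) hold for $0\leq k<d$.
\medskip

The positivity of $-\ell_{k+1}+i\ell_k$ on $\cA_k$ follows from (b) and (c). An object of finite slope is $\nu_k$-semistable exactly when it has no non-zero subobject in $\cC_{k+1}$ and its image is $\sigma_k$-semistable. Given $E\in\cA_k$ and a phase $\phi\in(0,1]$, noetherianity provides a largest subobject of $E$ whose image lies in $\cP_k[\phi,1]$. These subobjects form a Harder-Narasimhan filtration. This proves (1).

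Let $(\cT,\cF)$ be the torsion pair in $\cA_k$ given by Step 4. We have $\cC_{k+1}\subset\cT$. The images of $\cT$ and $\cF$ lie in $\cP_k(\frac12,1]$ and $\cP_k(0,\frac12]$. Hence $\cT\subset\cT_k$ and $\cF\subset\cF_k$, so the two torsion pairs agree. This proves (2).

The first inequality in (3) is Lemma \ref{harnack} for $\sigma_k$. If $E$ is semistable with $\nu_k(E)=0$, then $E[1]\in\cA_{k+1}$ has its image in $\cP_{k+1}(1)$. Lemma \ref{harnack} for $\sigma_{k+1}$ gives
$$\ell_k(E)\leq C\,\ell_{k+2}(E[1])=-C\,\ell_{k+2}(E),$$
which is (\ref{BG}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may assume $a_0\geq2$, and we take $a_1=2a_0$. For a rational stability condition with $\delta\leq1/a_0$, the restriction to $\D_v$ determines $\cA_0$ by Proposition \ref{local}. The central charge then determines $\cA_1,\dots,\cA_d$ by Theorem \ref{main}(2).

In general, let $\sigma$ and $\tau$ satisfy $\delta\leq1/a_1$ and have the same central charge $Z$ and the same restriction. Choose a rational $W$ very close to $Z$. The deformations $\sigma_W$ and $\tau_W$ have $\delta\leq1/a_0$. They restrict to $\D_v$ by Lemma \ref{restrict}, and their restrictions agree by (F1). Hence $\sigma_W=\tau_W$. So $\sigma$ and $\tau$ are at distance $<1$, and they are equal.
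\end{proof}

\section{Adiabatic limits}\label{S6}
The proof of Theorem \ref{flow} rests on the fact that masses do not decrease along the path.

\begin{proof}[Proof of Theorem \ref{flow}]
Let $\varepsilon_*$ be as in Corollary \ref{positive}. We have $Z_t=\sum_j(-it)^jZ^{(j)}/j!$. By Lemma \ref{harnack} and (F2), there is $\eta>0$, depending only on $d$, such that $\sigma_t$ exists for $-\eta a\leq t\leq0$ at distance $\leq\varepsilon_*/4$ from $\sigma$. For large $a$ this gives $\delta(\sigma_t)\leq\varepsilon_*$ on that interval.

Suppose that the path has been constructed on $J=[-\eta a,T]$ for some $T\geq0$, with $\delta(\sigma_t)\leq\varepsilon_*$ throughout. Let $m_t$ denote the mass for $\sigma_t$.

\medskip
\textbf{Step 1.} For every $E$, the function $m_t(E)$ is non-decreasing on $J$.
\medskip

While an object $G$ is $\sigma_t$-stable, Corollary \ref{positive} gives
$$\frac{d}{dt}\log|Z_t(G)|=\Im\frac{Z_t'(G)}{Z_t(G)}\geq0.$$
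Let $t_0\in J$, and let $G_i$ be the stable factors of $E$ at $t_0$. They remain stable near $t_0$. Mass is subadditive in exact triangles \cite[Proposition 3.3]{Ike}. So for $t$ slightly smaller than $t_0$,
$$m_t(E)\leq\sum_i|Z_t(G_i)|\leq\sum_i|Z_{t_0}(G_i)|=m_{t_0}(E).$$
As $m_t(E)$ is continuous, the claim follows.

\medskip
\textbf{Step 2.} We have $\delta(\sigma_T)\leq C/(a+T)$, and the path extends to $T+1$ with $\delta\leq\varepsilon_*$.
\medskip

Let $E$ be $\sigma_T$-semistable. By Step 1,
$$|Z_t(E)|\leq m_t(E)\leq m_T(E)=|Z_T(E)|\qquad(t\in J).$$
The function $t\mapsto Z_t(E)$ is a polynomial of degree $\leq d$, and $J$ has length $\eta a+T$. Interpolation gives
\begin{equation}\label{markov}
|Z_T^{(j)}(E)|\leq C(a+T)^{-j}|Z_T(E)|.
\end{equation}
By Lemma \ref{improve}, $\delta(\sigma_T)\leq C/(a+T)$. By (\ref{markov}) and (F2), the path extends over $[T,T+1]$ within distance $C/a$ of $\sigma_T$. On this interval $\delta(\sigma_t)\leq C/a\leq\varepsilon_*$, provided that $a_2$ is large.

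The constants do not depend on $T$, so the path exists for all $t\geq0$ and satisfies the stated bound. Each $\sigma_t$ restricts to $\D_v$ by Lemma \ref{restrict}, and $Z_t=Z$ there. By (F1) the restriction is locally constant in $t$, hence constant.
\end{proof}

Finally, we check that the theorems apply to every fibration.

\begin{proposition}\label{exist}
For every $\varepsilon>0$ there is a rational stability condition $\sigma$ on $\D^b(X)$ with $\delta(\sigma)\leq\varepsilon$.
\end{proposition}
\begin{proof}
Embed $X$ in a projective space, with hyperplane class $H$ and normal bundle $N_X$. For large rational $y$, Li \cite{Li2} constructs a stability condition $\tau_y$ with central charge
$$-\int_Xe^{-iyH}\td(N_X)^{-1}\ch.$$
It has the support property for the numerical Grothendieck group \cite{LLL,Che}. Its distance $\varepsilon_y$ from its twist by $H$ tends to $0$ as $y\to\infty$ \cite[Section 2]{CF}.

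Resolve $L=\cO_X(\pm F)$ by direct sums of line bundles $\cO_X(-mH)$, and truncate the resolution after more than $\dim X$ steps. Then $L$ is a direct summand of the truncated complex. If $M$ bounds the integers $|m|$ which occur, we obtain $\phi^-(E\otimes L)\geq\phi^-(E)-M\varepsilon_y$. The dual complexes give $\phi^+(E\otimes L)\leq\phi^+(E)+M\varepsilon_y$. Using both signs, we conclude that $\delta(\tau_y)\leq M\varepsilon_y$.
\end{proof}

\begin{corollary}
Every $f:X\to S$ carries a path of stability conditions with central charges $Z(e^{-itF}\ch)$, $t\geq0$, and fixed restriction to the fibres. For rational $t$, its heart is obtained from a relative heart independent of $t$ by $d$ mixed tilts, each of which satisfies (\ref{BG}).
\end{corollary}
\begin{proof}
Combine Proposition \ref{exist} with Theorems \ref{flow} and \ref{main}. The relative heart is independent of $t$ by Proposition \ref{local}.
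\end{proof}

\end{document}
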